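\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Index one minimal surfaces in collapsed $3$-manifolds]{Index one minimal surfaces in collapsed $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that orientable embedded index one minimal surfaces have genus at most two in every closed $3$-manifold of positive Ricci curvature with $|\pi_1|\geq p_0(\max R/\min R)^{3/2}$, where $R$ is the scalar curvature and $p_0$ is universal. The same holds in non-flat orientable $3$-manifolds with $R\geq 0$, bounded curvature and small volume. Both results extend a theorem of Viana on round metrics, and they partially answer a question of Ros.
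\end{abstract}
\maketitle

\section{Introduction}

Minimal surfaces of Morse index one arise from one parameter min-max constructions. In a closed $3$-manifold with positive Ricci curvature no two-sided minimal surface is stable, and Ketover, Marques and Neves \cite{KMN} found an index one surface realizing the Heegaard genus, which is at most two. It is natural to ask how much topology an arbitrary index one surface can have.

Bounded index gives bounded genus in a fixed manifold of positive scalar curvature \cite{CKM}. Linear bounds are known in many ambient spaces \cite{ACS}, and Caniato \cite{Ca} recently proved $\genus\leq 8\cdot\text{index}$ for orientable surfaces whenever $\Ric>0$. For index one, Ros \cite{Ros1} showed that $\Ric\geq0$ implies $\genus\leq 3$. The Schwarz P surface in the cubic torus attains this bound \cite{Ross}. Strict positivity was expected to improve it.

\begin{conjecture}[Schoen \cite{N}]\label{conj}
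In a closed $3$-manifold with positive Ricci curvature, orientable index one minimal surfaces have genus at most two.
\end{conjecture}

Viana \cite{V} proved the conjecture for embedded surfaces in round quotients $\mathbb{S}^3/G$ with $|G|$ large. Later Ros \cite{Ros2} disproved it in general, with an embedded genus three example in a positively curved $\mathbb{RP}^3$. He asked whether only finitely many $3$-manifolds carry such examples \cite[Problem 1]{Ros2}.

Our main result extends Viana's theorem to metrics which need not be round, or close to round. Throughout, $R$ is the ambient scalar curvature, and manifolds and surfaces are connected.

\begin{theorem}\label{main}
There is a universal constant $p_0$ with the following property. Let $M^3$ be closed, with $\Ric>0$ and
\[
|\pi_1(M)|\geq p_0\left(\frac{\max R}{\min R}\right)^{3/2}.
\]
Then every closed orientable index one minimal surface embedded in $M$ has genus at most two.
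\end{theorem}

In particular, the single condition $|\pi_1(M)|\geq p_0$ suffices for all metrics with $\Ric>0$ and constant scalar curvature. Moreover, Ros' question has a positive answer for embedded surfaces once $\max R/\min R$ is bounded by any given number.

When the volume is small, no sign condition on the Ricci curvature is needed.

\begin{theorem}\label{volume}
There is a universal constant $\varepsilon_0>0$ with the following property. Let $M^3$ be closed, orientable and non-flat, with $R\geq 0$ and
\[
\vol(M)\cdot\max|\sec|^{3/2}\leq\varepsilon_0 .
\]
Then every closed orientable index one minimal surface embedded in $M$ has genus at most two.
\end{theorem}

Since $\vol(\mathbb{S}^3/G)=2\pi^2/|G|$, this also contains Viana's theorem. With Cheeger's finiteness theorem \cite{Ch}, it shows that for each $\Lambda$ only finitely many closed orientable $3$-manifolds admit a metric with $R>0$ and $\max|\sec|\cdot\diam^2\leq\Lambda$ containing such a surface of genus at least three.

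\begin{remark}
The P surface shows that flat metrics must be excluded in Theorem \ref{volume}. Ros' example shows that neither the hypothesis on $\pi_1$ nor the hypothesis on the volume can be dropped. The bound two is attained, by \cite{KMN} and the following corollary.
\end{remark}

\begin{corollary}\label{cor}
If $\pi_1(M)$ is non-abelian in Theorem \ref{main}, then every closed orientable index one minimal surface embedded in $M$ has genus exactly two.
\end{corollary}

Indeed, the fundamental group of the surface surjects onto $\pi_1(M)$ by Frankel's theorem \cite{F}. Both theorems rest on a curvature estimate which is independent of the injectivity radius.

\begin{theorem}\label{estimate}
There is a universal constant $C_0\geq1$ with the following property. Let $M^3$ be closed, orientable and non-flat, with $R\geq0$. If $\Sigma\subset M$ is a closed orientable embedded minimal surface of index one and genus at least three, then $|A|^2\leq C_0\max|\sec|$ on $\Sigma$.
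\end{theorem}

\begin{remark}
We do not remove the factor $\max R/\min R$ from Theorem \ref{main}, so Ros' question is not settled in full. Nor do we decide Conjecture \ref{conj} for all round quotients. The constants come from a compactness argument and are not explicit.
\end{remark}

The idea of blowing up to a flat manifold, and of using the index to prevent a loss of total curvature, is due to Ritor\'e and Ros \cite{RR} and was used in \cite{V}. The proof in \cite{V} relies on a rolling theorem in $\mathbb{S}^3$ and on the classification of the groups $G$. We replace both by an integral inequality for the distance between consecutive sheets of $\Sigma$, Proposition \ref{gap}. It is a two-sheeted form of the Schoen--Yau rearrangement \cite{SY} of the stability inequality, and it needs only $R\geq0$ and curvature bounds.

\section{Preliminaries}

The letters $C$, $c$ denote positive universal constants which may change from line to line.

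\subsection{Morse index}
Let $\Sigma\subset M^3$ be a two-sided minimal surface with unit normal $N$, second fundamental form $A$ and Gauss curvature $K$. By the Gauss equation, its index form is
\begin{equation}\label{Q}
\begin{split}
Q(f)&=\int_\Sigma|\nabla f|^2-\big(\Ric(N,N)+|A|^2\big)f^2\\
&=\int_\Sigma|\nabla f|^2-\Big(\tfrac12R+\tfrac12|A|^2-K\Big)f^2 .
\end{split}
\end{equation}
The index is the largest dimension of a space of compactly supported functions on which $Q$ is negative definite. If the index is one and $U\subset\Sigma$ is an unstable open set, then $Q(f)\geq0$ for all $f$ vanishing on $U$. We use the following estimate.

\begin{theorem}[Rosenberg--Souam--Toubiana \cite{RST}]\label{rst}
If $M^3$ is complete with $|\sec|\leq\Lambda$ and $\Sigma$ is a stable two-sided minimal surface in $M$, then $|A|(x)\leq C/\min\{d(x,\partial\Sigma),\Lambda^{-1/2}\}$.
\end{theorem}

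\subsection{Manifolds with bounded curvature}\label{charts}
Suppose that $|\sec|\leq1$ and that $\Sigma\subset M$ is a closed embedded minimal surface with $|A|\leq1$. Since we have no lower bound for the injectivity radius, we work locally as in \cite{RST}. Pull the metric back by $\exp_z$ to the unit ball of $T_zM$. A ball of universal radius about the origin then has harmonic coordinates in which the metric is $C^0$-close to the Euclidean one and has universal $C^{1,\alpha}$ bounds. We call this the \emph{chart} at $z$.

Near the origin, the preimage of $\Sigma$ is a union of disjoint \emph{sheets}. Each is a graph over a disc of universal radius, with universal $C^{2,\alpha}$ bounds by Schauder theory. A non-negative function $v$ on such a disc with $|D^2v|\leq C$ and $v(0)$ small satisfies $|Dv(0)|\leq C\sqrt{v(0)}$. Hence:

\begin{itemize}
\item[$(*)$] Two distinct sheets passing through points at small distance $t$ from each other are ordered graphs over a common disc of universal radius. Their tangent planes at these points make an angle at most $C\sqrt t$.
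\end{itemize}

We also use two standard facts. Under a two-sided curvature bound, a lower bound for the volume of a ball bounds the injectivity radius at its center from below \cite{CGT}, which gives pointed $C^{1,\alpha}$ compactness. A closed surface with $|K|\leq2$ and non-zero Euler characteristic has a point where the injectivity radius is at least $c$ \cite{CG}.

\subsection{Non-compact flat space forms}
Let $X=\mathbb{R}^3/\Gamma$ be a non-compact orientable flat manifold. There are three possibilities \cite{W}:
\begin{enumerate}
\item $\Gamma$ is a group of translations of rank at most two;
\item $\Gamma$ is generated by one screw motion;
\item $\Gamma$ is generated by a screw motion of angle $\pi$ and a translation orthogonal to its axis.
\end{enumerate}
The group of linear parts is always cyclic, and $\Gamma$ is non-abelian only in case (3). In case (1), a properly embedded orientable index one minimal surface has total curvature $-4\pi$, by L\'opez--Ros \cite{LR} for trivial $\Gamma$ and by Ritor\'e--Ros \cite{RR} otherwise.

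The following bound is due to Ritor\'e \cite{Ri}. We include a proof of the exact form that we need.

\begin{proposition}\label{flat}
Let $S$ be a complete, two-sided, non-flat minimal surface, injectively immersed in $X$, with bounded curvature and index at most one. Then $S$ is parabolic and $T:=-\int_SK<8\pi$.
\end{proposition}

\begin{proof}
Every component of the preimage of $S$ in $\mathbb{R}^3$ is complete and embedded with bounded curvature, hence proper \cite{MR}. By the strong half-space theorem \cite{HM} there is only one component, and it lies in no half-space. So $S$ is non-compact and properly embedded, and $\pi_1(S)\to\Gamma$ is onto. Since $S$ is two-sided, $\Gamma$ preserves each side of this component.

By \cite{FC}, $T<\infty$ and $S$ is conformally a closed surface $\overline S$ of genus $\gamma$ with $k\geq1$ punctures. In particular $S$ is parabolic, and its index is exactly one. By the result quoted above, we may assume that $\Gamma$ is not a group of translations.

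Using logarithmic cutoffs, we see that $Q(f)=\int|\nabla f|^2-|A|^2f^2$ has index one on the Lipschitz functions of $\overline S$. As $Q(1)=-2T<0$, the form $Q$ is non-negative on the $Q$-orthogonal complement of $1$, that is, whenever $\int f|A|^2=0$. There is a non-constant holomorphic map $\Phi:\overline S\to\mathbb{S}^2$ of degree at most $\lfloor(\gamma+3)/2\rfloor$. By Hersch's lemma we may arrange that $\int\Phi|A|^2=0$. Summing $Q$ over the components of $\Phi$ gives $2T\leq8\pi\deg\Phi$.

If equality held, then $\Delta\Phi+|A|^2\Phi=0$, so $|\nabla\Phi|^2=|A|^2$. The Gauss map and $\Phi$ would then induce the same metric, and so differ by an isometry of $\mathbb{S}^2$. The Gauss map would be single valued on $S$, and $\Gamma$ would consist of translations. Therefore, using also the Cohn-Vossen inequality,
\[
2\pi(2\gamma-2+k)\leq T<4\pi\left\lfloor\frac{\gamma+3}{2}\right\rfloor .
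\]
This proves the proposition if $\gamma\leq2$. Otherwise it forces $\gamma=3$, $k=1$ and $T<12\pi$, which we now exclude.

A loop around the only puncture is a product of commutators, so its holonomy is a translation $\tau$. The $\mathbb{C}^3$-valued form $\partial x$ is thus single valued near the puncture. By completeness and finite total curvature it has a pole there \cite{O}, of order $m\geq1$ say. Gauss--Bonnet gives $T=2\pi(4+m)$, so $m=1$. The residue is a non-zero null vector, so its imaginary part does not vanish and $\tau\neq0$. Hence $\Gamma$ is non-abelian and we are in case (3).

Now $S$ lifts to a connected surface $S'$ with two ends, which separates the double cover $\mathbb{T}^2\times\mathbb{R}$ of $X$. The height is a proper harmonic function on $S'$ with logarithmic singularities. It tends to $+\infty$ at one end and to $-\infty$ at the other. A high horizontal torus therefore meets $S'$ transversally in a single closed curve. This curve has non-zero period, so it does not separate the torus. This contradicts the fact that $S'$ separates.
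\end{proof}

\section{Proof of Theorems \ref{main}, \ref{volume} and \ref{estimate}}

Until the end of the proof of Corollary \ref{bounded}, $M$ is closed and orientable with $|\sec|\leq1$, and $\Sigma$ is a closed orientable embedded minimal surface with $|A|\leq1$. Its index is arbitrary. Choose a unit normal $N$ and put
\begin{gather*}
F(x,t)=\exp_x(tN(x)),\\
w(x)=\inf\{t>0:F(x,t)\in\Sigma\}\in(0,\infty].
\end{gather*}
Let $\delta\in(0,\frac12)$ be a small universal constant. On $\Sigma\times[0,\delta]$ the map $F$ is a local diffeomorphism, and the metric pulls back to $dt^2+g_t$. Write $A_t=\frac12\partial_tg_t$ and $H_t=\operatorname{tr}A_t$. Let $K_t$ be the curvature of $g_t$ and $J_t\,d\mu$ its area form, where $d\mu$ is that of $\Sigma$. The Riccati equation gives
\begin{equation}\label{riccati}
|A_t|\leq2,\qquad |H_t|+|J_t-1|+|g_t-g_0|+\big||A_t|^2-|A|^2\big|\leq Ct .
\end{equation}

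\begin{lemma}\label{w}
The function $w$ is lower semicontinuous. The set $U=\{w<\delta\}$ is open, $w$ is smooth on $U$, and $|\nabla w|^2\leq Cw$ there. For each measurable $E\subset\Sigma$,
\begin{equation}\label{vol}
\int_E\min\{w,\delta\}\leq C\vol\{z\in M:d(z,E)\leq\delta\}.
\end{equation}
\end{lemma}

\begin{proof}
Lower semicontinuity holds because $\Sigma$ is compact and embedded. If $w(x)<\delta$, then in the chart at $x$ the points $x$ and $F(x,w(x))$ lie on distinct sheets. By $(*)$, the normal geodesic meets the second sheet at an angle within $C\sqrt{w(x)}$ of $\pi/2$. The implicit function theorem and lower semicontinuity now give the claims about $U$.

For \eqref{vol} it suffices, by \eqref{riccati}, to show that $F$ is at most two-to-one on $\{0<t<\min\{w,\delta\}\}$. In the chart at a point $z$, distinct preimages of $z$ give distinct segments from $z$ of length less than $\delta$. Each ends orthogonally on a sheet and meets no sheet earlier. By $(*)$ the sheets near $z$ are ordered graphs, so only the two adjacent to $z$ can be reached. Each is reached at most once, since $d(z,\cdot)^2$ is strictly convex on the part of the sheet near $z$.
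\end{proof}

The graph of $w$ over $U$ is minimal in the metric $dt^2+g_t$. With $W=(1+|dw|_{g_w}^2)^{1/2}$, the first variation of $\int WJ_w\,d\mu$ gives
\begin{equation}\label{graph}
\int_U\left(\frac{\langle dw,d\psi\rangle_{g_w}-\psi A_w(\nabla w,\nabla w)}{W}+\psi WH_w\right)J_w\,d\mu=0
\end{equation}
for all Lipschitz $\psi$ with compact support in $U$. Here the subscript $w$ means evaluation at $t=w(x)$.

\begin{proposition}\label{gap}
If $R\geq0$, then every Lipschitz function $\eta$ with compact support in $U$ satisfies
\[
\int_\Sigma\Big(\tfrac12|A|^2-K\Big)\eta^2\leq2\int_\Sigma|\nabla\eta|^2+C\int_\Sigma w\,\eta^2 .
\]
\end{proposition}

\begin{proof}
Put $u=\log w$ and take $\psi=\eta^2/w$ in \eqref{graph}. We have
\begin{gather*}
\langle dw,d\psi\rangle=2\eta\langle du,d\eta\rangle-\eta^2|du|^2,\\
|\psi A_w(\nabla w,\nabla w)|\leq Cw\,\eta^2|du|^2,
\end{gather*}
and also $W-1\leq Cw$ and $|H_w|\leq Cw$. For $\delta$ small it follows that
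\begin{equation}\label{one}
\frac9{10}\int\eta^2|du|^2\leq\frac{11}5\int|\eta||du||d\eta|+\int\psi J_wH_w+C\int w\,\eta^2 .
\end{equation}

We estimate the middle term on the right. The identity $\partial_tH_t=-|A_t|^2-\Ric(\partial_t,\partial_t)$, the Gauss equation, $R\geq0$ and \eqref{riccati} give
\begin{equation}\label{two}
\begin{split}
\partial_t(J_tH_t)&=J_t\Big(K_t-\tfrac12R-\tfrac12|A_t|^2+\tfrac12H_t^2\Big)\\
&\leq J_tK_t-\tfrac12|A|^2+Ct .
\end{split}
\end{equation}
The variation of the curvature form is
\[
\partial_t(K_tJ_t\,d\mu)=\operatorname{div}_{g_t}\big(\operatorname{div}_{g_t}A_t-dH_t\big)J_t\,d\mu .
\]
By the Codazzi equation, $\operatorname{div}_{g_t}A_t-dH_t$ is the tangential part of $\Ric(\partial_t,\cdot)$, which is bounded. Hence there are one-forms $\omega_t$ on $\Sigma$ with
\[
K_tJ_t\,d\mu=K\,d\mu+d\omega_t,\qquad|\omega_t|\leq Ct .
\]
Let $\Theta=\int_0^w\omega_t\,dt$. Then $|\Theta|\leq Cw^2$ and $\int_0^wd\omega_t\,dt=d\Theta-dw\wedge\omega_w$. Integrate \eqref{two} from $0$ to $w$, multiply by $\psi$, and integrate by parts over $\Sigma$:
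\[
\int\psi J_wH_w\leq\int\Big(K-\tfrac12|A|^2+Cw\Big)\eta^2-\int\big(d\psi\wedge\Theta+\psi\,dw\wedge\omega_w\big).
\]
The last integrand is bounded in absolute value by
\[
Cw\big(|\eta||d\eta|+\eta^2|du|\big)\leq\tfrac1{10}\big(|d\eta|^2+\eta^2|du|^2\big)+Cw\,\eta^2 .
\]
Substituting in \eqref{one}, we get
\begin{multline*}
\int\Big(\tfrac12|A|^2-K\Big)\eta^2\\
\leq\int\Big(\tfrac{11}5|\eta||du||d\eta|-\tfrac45\eta^2|du|^2+\tfrac1{10}|d\eta|^2\Big)+C\int w\,\eta^2 .
\end{multline*}
The first integrand on the right is at most $(\frac{121}{80}+\frac1{10})|d\eta|^2\leq2|d\eta|^2$.
\end{proof}

\begin{corollary}\label{bounded}
\begin{enumerate}
\item If $R\geq0$, then $\genus(\Sigma)\leq1+C\vol(M)$.
\item If $\Ric>0$ and $\genus(\Sigma)\geq2$, then $\vol B_1(x)\geq c$ for some $x\in\Sigma$, where $B_1(x)$ is the unit ball of $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Take $\eta=\zeta(w)$, where $\zeta=1$ on $[0,\delta/4]$, $\zeta=0$ on $[\delta/2,\infty]$, and $\zeta$ is linear in between. The functions $|\nabla\eta|$ and $(1-\eta^2)|K|$ are bounded by $C$ and vanish on $\{w<\delta/4\}$. By Gauss--Bonnet, Proposition \ref{gap} and \eqref{vol},
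\begin{align*}
4\pi(\genus(\Sigma)-1)&=-\int K\eta^2-\int K(1-\eta^2)\\
&\leq C\int\min\{w,\delta\}\leq C\vol(M).
\end{align*}

(2) We first show that $U$ is empty. This is Frankel's argument \cite{F}; compare the rolling theorem in \cite{V}. Otherwise $w$ attains its minimum at a point of $U$, where \eqref{graph} reads $\Delta w=H_w$. But $H_w<0$, because $H_0=0$ and $\partial_tH_t\leq-\Ric(\partial_t,\partial_t)<0$. This is impossible at a minimum, so $w\geq\delta$ everywhere.

Since $|K|\leq2$ and $\chi(\Sigma)\neq0$, some intrinsic ball $E\subset\Sigma$ of radius $1/2$ has area at least $c$. Apply \eqref{vol} to $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
Suppose that the theorem fails. After rescaling there are $\Sigma_n\subset M_n$ as in the statement, and points $x_n\in\Sigma_n$, with
\[
\max|A_n|=|A_n|(x_n)=1,\qquad\max_{M_n}|\sec|\to0 .
\]
Let $D_r(y)$ denote the intrinsic ball in $\Sigma_n$. We pass to subsequences without comment.

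By Theorem \ref{rst} there is a universal $r_0\geq1$ such that $D_{r_0}(x_n)$ is unstable for large $n$. If $\eta$ vanishes on this ball, then $Q(\eta)\geq0$. By \eqref{Q} and $R\geq0$ this gives $-\int K_n\eta^2\leq\int|\nabla\eta|^2$. Since the genus is at least three,
\begin{equation}\label{loss}
8\pi\leq-\int_{\Sigma_n}K_n\leq\int_{\Sigma_n}|\nabla\eta|^2-\int_{\Sigma_n}K_n(1-\eta^2).
\end{equation}

\smallskip\noindent\emph{Step 1: the surfaces converge intrinsically.}
Take a $1$-Lipschitz $\eta$ with values in $[0,1]$, equal to $0$ on $D_{r_0}(x_n)$ and to $1$ outside $D_{r_0+1}(x_n)$. As $|K_n|\leq2$, inequality \eqref{loss} gives $\area D_{r_0+1}(x_n)\geq c$. So $(\Sigma_n,x_n)$ converges in the pointed $C^{1,\alpha}$ sense to a complete orientable surface $(S,x)$.

By the $C^{2,\alpha}$ bounds in the charts, $S$ is locally isometric to a minimal surface in $\mathbb{R}^3$, and $|A_n|^2\to|A|^2=-2K$ locally uniformly. In particular $|A|\leq1$ and $|A|(x)=1$, so $S$ is not flat. The index forms converge, so $\Delta+|A|^2$ has index at most one on $S$.

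\smallskip\noindent\emph{Step 2: the sheets stay apart.}
Let $w_n$ be the function $w$ of $\Sigma_n$, for either choice of the normal. We claim that for each $r$, $w_n$ is bounded below on $D_r(x_n)$ independently of $n$.

Suppose that $w_n(y_n)\to0$ for some $y_n\in\Sigma_n$. In the charts at $y_n$, consider the sheets through $y_n$ and $F(y_n,w_n(y_n))$. They are ordered graphs, and they converge to minimal graphs which touch at the origin. The limits coincide by the maximum principle. Hence $w_n\to0$ uniformly on $D_{r_1}(y_n)$, for a universal $r_1>0$.

If the claim fails, iterating this shows that $w_n\to0$ uniformly on $D_r(x_n)$ for every $r$. Proposition \ref{gap} then passes to the limit and gives
\[
\int_S(-K)\eta^2\leq\int_S|\nabla\eta|^2\qquad\text{for all }\eta\in C_c^\infty(S).
\]
By Fischer-Colbrie and Schoen \cite{FCS}, a complete surface satisfying this inequality is not conformally covered by the disc. So $S$ is compact or parabolic. Letting $\eta\to1$ with energy tending to zero gives $K\equiv0$, a contradiction.

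\smallskip\noindent\emph{Step 3: the ambient manifolds converge.}
By Steps 1 and 2 and \eqref{vol}, a ball of fixed radius about $x_n$ in $M_n$ has volume bounded below. Thus $(M_n,x_n)$ converges to a complete orientable flat manifold $X$, and the inclusions converge to a two-sided isometric minimal immersion $f:S\to X$.

If $X$ were compact, then $M_n$ would be diffeomorphic to $X$, and so finitely covered by a torus. Since $R\geq0$, $M_n$ would be flat \cite{SY,GL}. Hence $X$ is non-compact.

The map $f$ is injective. Indeed, suppose that $f(y)=f(y')$ with $y\neq y'$. The corresponding points $y_n,y_n'\in\Sigma_n$ have distance tending to zero in $M_n$ but not in $\Sigma_n$. They therefore lie on distinct sheets in the chart at $y_n$. By $(*)$, $w_n(y_n)\to0$ for one choice of the normal, contrary to Step 2.

\smallskip\noindent\emph{Step 4: conclusion.}
By Proposition \ref{flat}, $S$ is parabolic and $T=-\int_SK<8\pi$. Choose $\phi\in C_c^\infty(S)$ with $0\leq\phi\leq1$, equal to $1$ on the ball of radius $r_0+1$ about $x$, and with $\int|\nabla\phi|^2<8\pi-T$. Transplant $\phi$ to $\Sigma_n$ and put $\eta=1-\phi$ in \eqref{loss}. In the limit,
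\[
8\pi\leq\int_S|\nabla\phi|^2+T<8\pi,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
Suppose that $\genus(\Sigma)\geq3$, and scale so that $\max|\sec|=1/C_0$. By Theorem \ref{estimate}, $|A|\leq1$. Corollary \ref{bounded}(1) gives $\vol(M)\geq c$. Hence the scale invariant quantity $\vol(M)\max|\sec|^{3/2}$ is at least $c\,C_0^{-3/2}$, and any smaller $\varepsilon_0$ works.
\end{proof}

It remains to show that a large fundamental group forces collapse at every point. The reason is that the universal cover lies close to a segment. This is a familiar consequence of uniformly positive scalar curvature and $\Ric\geq0$; compare \cite{CLS}.

\begin{lemma}\label{orbit}
Let $M^3$ be closed with $\Ric>0$ and $R\geq1$. Then $|\pi_1(M)|\cdot\vol B_1(x)\leq C$ for every $x\in M$.
\end{lemma}

\begin{proof}
The universal cover $\widetilde M$ is compact. By Gromov and Lawson \cite[Theorem 10.7]{GL}, there is a universal $\rho$ such that every closed curve in $\widetilde M$ is null-homologous in its open $\rho$-neighborhood.

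It follows that every geodesic triangle has a point within distance $\rho$ of all three sides $s_1,s_2,s_3$. Otherwise the functions $(\rho-d(\cdot,s_i))_+$, divided by their sum, would map the $\rho$-neighborhood of the triangle to the boundary of a $2$-simplex, with degree $\pm1$ on the triangle.

Let $\sigma:[0,\ell]\to\widetilde M$ be a minimizing geodesic from $p$ to $q$, with $\ell=\diam\widetilde M$. We claim that every $y\in\widetilde M$ lies within distance $L=2003\rho$ of $\sigma$. The triangle $pqy$ provides a point $z\in\sigma$ within $2\rho$ of both other sides. With $h=d(y,z)$,
\[
d(p,y)\geq d(p,z)+h-4\rho,\qquad d(q,y)\geq d(q,z)+h-4\rho .
\]
The left-hand sides are at most $\ell=d(p,z)+d(z,q)$, so both $d(p,z)$ and $d(q,z)$ are at least $h-4\rho$.

We may assume that $h\geq14\rho$. Let $y'$ be the point at distance $5\rho$ from $z$ on a segment from $z$ to $y$. Then $d(p,y')\geq d(p,z)+\rho$ and $d(q,y')\geq d(q,z)+\rho$. So the excess $e=d(p,y')+d(q,y')-\ell$ is at least $2\rho$, and
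\[
s:=\min\{d(p,y'),d(q,y')\}\geq h-3\rho .
\]
The Abresch--Gromoll inequality \cite{AG} states that $e\leq8(b^3/s)^{1/2}$ whenever $b=d(y',\sigma)\leq s/2$. Here $b\leq5\rho$, so $s\leq2000\rho$. The claim follows.

Let $\tilde x$ be a lift of $x$, and let $a=d(p,\tilde x)$. For a deck transformation $\varphi$, the points $\varphi(p)$ and $\varphi(q)$ are at distance $\ell$ from each other and within $L$ of $\sigma$. Hence $\varphi(p)$ is within $3L$ of $p$ or of $q$. Since $d(\varphi(p),\varphi(\tilde x))=a$, the point $\varphi(\tilde x)$ is then within $5L$ of $\sigma(a)$ or of $\sigma(\ell-a)$.

The preimage of $B_1(x)$ has volume $|\pi_1(M)|\vol B_1(x)$, and we have just shown that it lies in two balls of radius $5L+1$. Bishop's volume comparison finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\pi_1(M)$ is finite, $M$ is orientable. Scale so that $\min R=1$, and let $\Lambda=\max R$. In dimension three, the sectional curvature of the plane orthogonal to a unit vector $v$ is $\frac12R-\Ric(v,v)$. Thus $\Ric>0$ implies $|\sec|\leq\Lambda$.

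Suppose that $\genus(\Sigma)\geq3$. By Theorem \ref{estimate}, multiplying the metric by $C_0\Lambda$ makes $|\sec|\leq1$ and $|A|\leq1$. Apply Corollary \ref{bounded}(2) and scale back. We find a point $x$ with $\vol B_1(x)\geq c\,\Lambda^{-3/2}$. Lemma \ref{orbit} now gives $|\pi_1(M)|\leq C\Lambda^{3/2}$, and any $p_0>C$ works.
\end{proof}

\end{document}
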